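\documentclass[peerreview,12pt]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm}
\allowdisplaybreaks
\def\FF{\mathbf F}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\loll{[^1_1{}^0_1]}
\def\lowl{[^1_\omega{}^0_1]}
\DeclareMathOperator\BEC{BEC}
\DeclareMathOperator\gap{gap}
\DeclareMathOperator\Var{Var}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Optimal Polarization Speed via Alphabet Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling exponent of a code family tells how fast the block length
must grow as the rate nears capacity.  On the binary erasure channel
(BEC) no code does better than $2$, while Ar\i kan's $2\times2$ matrix
gives about $3.627$.  Duursma, Gabrys, Guruswami, Lin, and Wang kept the
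matrix at $2\times2$, moved to $\FF_4$, and proved the bound $3.451$,
with numerical support for $3.328$.

We show that alphabet extension reaches the optimum.  For every
$\varepsilon>0$ there are a finite alphabet $\FF_{2^m}$ and one fixed
$\FF_2$-linear $2\times2$ kernel whose scaling exponent is below
$2+\varepsilon$ on every channel.  We also study kernels that are linear
over the field itself, on BECs balanced by random scalars.  Over $\FF_8$
we prove the bound $3.25$ by a calculation that can be checked by hand.
Over every $\FF_{2^m}$ we prove a lower bound $2+c$, where $c>0$ does
not depend on $m$.
\end{abstract}

\begin{IEEEkeywords}
Polar code, scaling exponent, alphabet extension, universal kernel.
\end{IEEEkeywords}

\section{Introduction}

Once a family of codes is known to achieve capacity, the next thing to
ask is how quickly it does so.  The family has \emph{scaling exponent}
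$\mu$ if its gap to capacity at block length $N$ is about $N^{-1/\mu}$.
On a symmetric channel of positive dispersion, such as a nontrivial
binary erasure channel (BEC), every family has $\mu\geq2$, and random
codes meet this bound \cite{PPV10}.

Ar\i kan's polar codes \cite{Ari09} are generated by the kernel $\loll$.
Their exponent on the BEC is about $3.627$ \cite{HAU14}.  On general
binary memoryless symmetric (BMS) channels it is below $4.714$
\cite{MHU16}, and in fact below $4.63$ \cite{WLV23}.  There are two main
ways to lower these numbers.

The first is to enlarge the kernel.  Explicit examples are given in
\cite{YFV19}.  As the kernel size $\ell$ grows, the exponent tends to
$2$ on $q$-ary erasure channels \cite{PfU19}, on the BEC \cite{FHM21},
on BMS channels \cite{GRY22}, and on discrete memoryless channels
\cite{WaD21}.  The last two results choose a new kernel for each
synthetic channel.  Wang and Guruswami \cite{WaG24} showed that about
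$\sqrt\ell$ kernels are enough for all BMS channels, and that one kernel
is enough for an exponent near $3$.  They anticipated a conflict between
using one kernel and approaching $2$.

The second way is to keep the kernel at $2\times2$ and enlarge the
alphabet.  Mori and Tanaka \cite{MoT14} showed that $\lowl$ polarizes
channels over a finite field when $\omega$ generates that field.
Duursma, Gabrys, Guruswami, Lin, and Wang \cite{DGG22} applied this
matrix over $\FF_4$ to a pair of BECs.  They proved $\mu<3.451$ and gave
numerical evidence for $\mu<3.328$.  A related construction that swaps
adjacent bits has an empirical exponent of $3.37$ \cite{LYH22}.  We know
of no better bound for a $2\times2$ kernel on any alphabet.  How far can
the second way go?

In \cite{DGG22} the entries $0,1,\omega$ act on pairs of bits as binary
matrices.  Our main result allows arbitrary binary matrices as entries.

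\begin{theorem}[main theorem]\label{thm:main}
For every $\varepsilon>0$ there are an integer $m$ and an invertible
$2\times2$ matrix $K$, whose entries are $\FF_2$-linear maps of
$\FF_{2^m}$, such that $K$ has scaling exponent less than
$2+\varepsilon$ on every channel with input alphabet $\FF_{2^m}$.  In
particular, this holds for $m$ copies of a BEC, or of any BMS channel,
treated as one channel.
\end{theorem}

The constant $2$ is best possible.  The same $K$ is used at every node
of the recursion, and whole symbols become noiseless or useless.  Inside
a symbol, $K$ runs large binary kernels one level at a time.  So the
theorem builds on the large-kernel idea of
\cite{PfU19,FHM21,GRY22,WaD21}, and its alphabet is far too big for
practice.  Two further ingredients are needed.  One is a large kernel
that works for all channels at once, which also shows that the conflict
anticipated in \cite{WaG24} does not occur (Corollary~\ref{cor:one}).
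The other is a way for $K$ to keep time without knowing its depth in the
recursion.

We also continue the study of $\lowl$ itself.  Bundle $m$ copies of a
BEC into one channel over $\FF_{2^m}$, and multiply each transmitted
symbol by an independent uniform nonzero scalar known to the receiver.
We call the result the \emph{balanced bundle}.  The scalars cost no
capacity; they are the ``immediate balance'' device of \cite{DGG22}.

\begin{theorem}[eight symbols]\label{thm:eight}
On the balanced bundle of three BECs, the matrix $\lowl$ over $\FF_8$,
with $\omega\neq0$, has scaling exponent less than $3.25$.
\end{theorem}

\begin{theorem}[barrier for fields]\label{thm:barrier}
There is an absolute constant $c>0$ with the following property.  For
all $m\geq1$ and $0<z<1$, on the balanced bundle of $m$ copies of
$\BEC(z)$, the matrix $\lowl$ over $\FF_{2^m}$, with $\omega\neq0$, has
scaling exponent at least $2+c$.
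\end{theorem}

Thus one more bit per symbol already beats both bounds of \cite{DGG22}.
But adding bits in this way does not lead to $2$, which is why
Theorem~\ref{thm:main} uses a wider class of entries.

Section~\ref{sec:polar} fixes definitions.  Section~\ref{sec:model}
describes the erasure channels that descend from a bundle.
Sections~\ref{sec:eight} and~\ref{sec:barrier} prove
Theorems~\ref{thm:eight} and~\ref{thm:barrier}.
Sections~\ref{sec:mult} and~\ref{sec:clock} supply the two ingredients
of the main theorem, and Section~\ref{sec:main} assembles them.  These
last three sections rely only on Section~\ref{sec:polar}.  Longer
verifications are in the appendices.

\section{Polar Code}\label{sec:polar}

We identify $\FF_{2^m}$ with $\FF_2^m$ through any basis.  A
\emph{channel} is a pair $W=(X|Y)$ of random variables with $X$ uniform
on $\FF_2^m$.  Its entropy is $H(W)\coloneqq H(X|Y)/m\in[0,1]$, so its
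symmetric capacity per input bit is $1-H(W)$.

A \emph{$2\times2$ kernel} is an invertible matrix $K$ with four entries,
each an $m\times m$ binary matrix.  Take independent copies $(X_1|Y_1)$
and $(X_2|Y_2)$ of $W$, and define $U,V$ by $(X_1,X_2)=(U,V)K$.  The
\emph{children} of $W$ are
\[
  W^-\coloneqq(U\,|\,Y_1,Y_2),\qquad W^+\coloneqq(V\,|\,Y_1,Y_2,U).
\]
Let $W_0=W$, let $W_{n+1}$ be a uniformly random child of $W_n$, and put
$H_n\coloneqq H(W_n)$.  By the chain rule, $H_n$ is a martingale.

Send data over the descendants with $H_n\leq4^{-n}$, and freeze the
others to random values known to the receiver.  This code has $N=2^n$
symbols.  Successive cancellation decodes it with $O(N\log N)$
operations for fixed $m$, and errs with probability at most $m2^{-n}$.
Its gap to capacity is
\[
  \gap(n)\coloneqq1-H_0-\PP\{H_n\leq4^{-n}\}.
\]
The \emph{scaling exponent} of $K$ on $W$ is the infimum of all $\mu>0$
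such that $\gap(n)\leq O(2^{-n/\mu})$.  Throughout,
$h(x)\coloneqq x(1-x)$, and $h_2$ is the binary entropy function.  The
following lemma is standard.

\begin{lemma}[moments bound the gap]\label{lem:gap}
If $\EE\,h(H_n)^\alpha=O(2^{-\beta n})$ with $0<2\alpha<\beta\leq1$, then
the scaling exponent is at most $1/(\beta-2\alpha)$.
\end{lemma}

\begin{IEEEproof}
Let $f=4^{-n}$.  From $1-H_0=\EE(1-H_n)$ we get
$\gap(n)\leq f+\PP\{f<H_n<1-f\}$.  On the last event $h(H_n)\geq f/2$.
By Markov's inequality its probability is $O(2^{(2\alpha-\beta)n})$.
\end{IEEEproof}

\section{Subspace Erasure Channels}\label{sec:model}

A \emph{subspace erasure channel} draws a random $\FF_2$-subspace $L$ of
$\FF_{2^m}$, independently of $X$, and outputs the coset $X+L$.  This
model appears in \cite{RaU05}; for $m=2$ it is the tetrahedral erasure
channel of \cite{DGG22}.  Its entropy is the mean of the \emph{erased
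fraction} $R\coloneqq(\dim L)/m$.

Call the channel \emph{balanced} if $\gamma L$ has the same law as $L$
for every nonzero scalar $\gamma$.  The balanced bundle is an example,
and its $\dim L$ is binomial.

Under $\lowl$, the children erase $L_1+\omega L_2$ and
$\omega^{-1}L_1\cap L_2$, where $L_1,L_2$ are independent copies of $L$.
For a balanced channel we may therefore take
\[
  L^-=L_1+L_2,\qquad L^+=L_1\cap L_2,
\]
and both children are balanced.  The erased fractions satisfy
\[
  R^-+R^+=R_1+R_2\eqqcolon S.
\]
Replacing $L$ by its orthogonal complement under the trace form
preserves balance, turns $R$ into $1-R$, and exchanges the two children.
We refer to this as \emph{duality}.

For the bundle of $\BEC(z)$ with $0<z<1$, both $R=0$ and $R=1$ have
positive probability, and all descendants inherit this.  So every
descendant has $0<H<1$ and $\Var R>0$.

\section{Eight Symbols Polarize Faster}\label{sec:eight}

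Let $m=3$, and let $p,q,r,t$ be the probabilities that $\dim L$ is
$0,1,2,3$.  Put
\[
  x\coloneqq H(W)=\frac{q+2r}3+t,\qquad
  e\coloneqq E(W)\coloneqq q+r,\qquad
  g\coloneqq\frac{4q^2+10qr+4r^2}{63}.
\]
Following \cite{DGG22}, we call $E$ the \emph{edge mass}.  Note that
$e\leq3\min(x,1-x)$.

The group $\FF_8^\times$ is transitive on the seven lines and on the
seven planes.  So in a balanced channel two independent lines coincide
with probability $1/7$, two planes coincide with probability $1/7$, and
a line lies in a plane with probability $3/7$.  Hence
\[
  t^+=t^2,\qquad r^+=2rt+\frac{r^2}7,\qquad
  q^+=2qt+\frac{q^2+6qr+6r^2}7.
\]
With duality, this gives
\begin{gather}
  H(W^\pm)=x\mp(h(x)+g),\qquad
  \frac{4e^2}{63}\leq g\leq\frac{e^2}{14},\label{for:H}\\
  E(W^+)=2xe-\frac{11q^2+24qr+7r^2}{21},\label{for:E}\\
  \frac{E(W^-)+E(W^+)}2=e-7g+\frac{(q-r)^2}{63}.\label{for:meanE}
\end{gather}
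By \eqref{for:H}, edge mass pushes the children apart.  As in
\cite{DGG22}, we keep it from running out by means of a trapping region.
Let
\[
  \Theta(x)\coloneqq h(x)\bigl(2.1-0.6h(x)\bigr).
\]

\begin{proposition}[trapping region]\label{pro:trap}
If a balanced channel over $\FF_8$ satisfies $E\geq\Theta(H)$, then so do
both of its children.
\end{proposition}

Appendix~\ref{pf:trap} contains the proof.  Identity \eqref{for:meanE}
says more: edge mass is lost, on average, only in proportion to the
extra separation $g$.  We use this by letting the eigenfunction depend
on $E$ as well as on $H$.  Define
\[
  \psi(x)\coloneqq h(x)^{2/3}+0.07\,h(x)\bigl(1-h(x)\bigr),\qquad
  \Psi(W)\coloneqq\psi(H(W))-\frac{E(W)}9.
\]

\begin{lemma}[two-variable eigenfunction]\label{lem:eigen}
Let $\lambda\coloneqq0.8079$.  If a balanced channel $W$ over $\FF_8$
satisfies $E\geq\Theta(H)$, then
$\Psi(W^-)+\Psi(W^+)\leq2\lambda\Psi(W)$.
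\end{lemma}

This is proved in Appendix~\ref{pf:eigen}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:eight}]
The bundle has $E=3h(H)\geq\Theta(H)$, so all its descendants lie in the
trapping region.  Since $E\leq6h(H)$, we have $\Psi\geq h(H)^{2/3}/2$.
Lemma~\ref{lem:eigen} now gives $\EE\,h(H_n)^{2/3}=O(\lambda^n)$.

Next we lower the power, in the spirit of \cite{MHU16}.  Fix
$0<\alpha\leq1/2$ and write $h=h(H_n)$.  By \eqref{for:H}, one value of
$h(H_{n+1})$ is at most $4h^2$ and the other is at most $2h$.  So the
conditional mean of $h(H_{n+1})^\alpha$ is at most $\lambda h^\alpha$
when $h$ is below some $h_0(\alpha)>0$.  Otherwise it is at most
$1\leq(h/h_0)^{2/3}$.  Thus
\[
  \EE\,h(H_{n+1})^\alpha\leq\lambda\,\EE\,h(H_n)^\alpha+O(\lambda^n),
\]
and $\EE\,h(H_n)^\alpha=O(n\lambda^n)$.  Letting $\alpha\to0$ in
Lemma~\ref{lem:gap}, we obtain $\mu\leq-1/\log_2\lambda<3.25$.
\end{IEEEproof}

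The data positions do not depend on the values of the random scalars.
So at each block length the scalars can be fixed without raising the
error probability.

\section{Larger Fields Stall}\label{sec:barrier}

Let $W$ be a balanced channel over any $\FF_{2^m}$.  Let
$\sigma,\sigma_-,\sigma_+$ be the standard deviations of $R,R^-,R^+$, and
assume they are positive.  Define
\[
  \Gamma\coloneqq\frac{\sigma_-+\sigma_+}{\sqrt2\,\sigma},\qquad
  \pi_\pm\coloneqq\frac{\sigma_\pm}{\sigma_-+\sigma_+},\qquad
  \tau_\pm\coloneqq\frac{h(H(W^\pm))}{2h(H(W))}.
\]
Since $\Var S=2\sigma^2$, the triangle inequality gives $\Gamma\geq1$.
Concavity of $h$ gives $\tau_\pm\leq1$.  The inequality $\Gamma\geq1$
corresponds to $\mu\geq2$, and our aim is to show that it is strict
often enough.  The reason is that balanced subspaces intersect almost as
little as their dimensions allow.

\begin{lemma}[general position]\label{lem:generic}
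Let $\xi\coloneqq\min(R^+,1-R^-)=R^+-\max(S-1,0)$.  Then
$\EE[m\xi\mid R_1,R_2]\leq1-2^{-m}$.  Moreover, $H(W^+)\leq H(W)^2$ and
$1-H(W^-)\leq(1-H(W))^2$.
\end{lemma}

\begin{lemma}[even splits are lossy]\label{lem:lossy}
For every $\kappa>0$ there is $\Gamma_0>1$, independent of $m$ and $W$,
such that $\min(\pi_-,\pi_+,\tau_-,\tau_+)\geq\kappa$ implies
$\Gamma\geq\Gamma_0$.
\end{lemma}

Both lemmas are proved in Appendix~\ref{app:barrier}.

\begin{IEEEproof}[Proof of Theorem~\ref{thm:barrier}]
Take $\Gamma_0$ for $\kappa=2^{-400}$, and fix $0<\theta<1/2$ with
$2^{4\theta}\leq\Gamma_0$.  Let
$\Phi(W)\coloneqq\sigma^{1+4\theta}h(H(W))^{-\theta}$.  By Jensen's
inequality,
\[
  \frac{\Phi(W^-)+\Phi(W^+)}{\Phi(W)}
  =2^{1/2+\theta}\,\Gamma^{1+4\theta}
   \sum_\pm\pi_\pm\Bigl(\frac{\pi_\pm^4}{\tau_\pm}\Bigr)^\theta
  \geq2^{1/2+\theta}\,\Gamma\,2^{\theta\Delta},
\]
where $\Delta\coloneqq-4h_2(\pi_+)+\sum_\pm\pi_\pm\log_2(1/\tau_\pm)$.

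If some $\pi_\pm\leq1/100$, then $\Delta\geq-1/2$.  If both exceed
$1/100$ and some $\tau_\pm\leq\kappa$, then $\Delta\geq0$.  In the
remaining case $\Delta\geq-4$ and $\Gamma\geq2^{4\theta}$.  So
$\Gamma2^{\theta\Delta}\geq2^{-\theta/2}$ in every case.  Since
$\sigma^2\leq h(H(W))$, it follows that
\begin{equation}
  \EE\,h(H_n)^{1/2+\theta}\geq\EE\,\Phi(W_n)
  \geq2^{-(1-\theta)n/2}\,\Phi(W_0).\label{for:slow}
\end{equation}

Let $P_n\coloneqq\PP\{1/4\leq H_n\leq3/4\}$.  From $1-H_0=\EE(1-H_n)$ we
get $\gap(n)\geq P_n/4-4^{-n}$ for $n\geq2$.  Suppose the scaling
exponent is less than $2/(1-\theta)$.  Then
$\sum_i2^{\beta i}P_i<\infty$ for some $\beta$ with
$(1-\theta)/2<\beta<1$.

A channel of entropy $x\in(0,1)$ has a descendant with entropy in
$[1/4,3/4]$ at some depth $J$ with $2^J\leq1/h(x)$.  Indeed, if $x<1/4$,
take minus steps until the entropy first reaches $1/4$.  Each step at
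most doubles the entropy, and by Lemma~\ref{lem:generic} the entropy
after $j$ steps is at least $1-(1-x)^{2^j}$.  Hence $2^{J-1}x<1/2$.  The
case $x>3/4$ is dual.  Applying this to $W_n$ gives, for every $n$,
\[
  \sum_i2^{\beta i}P_i\geq2^{\beta n}\,\EE\,2^{-(1-\beta)J}
  \geq2^{\beta n}\,\EE\,h(H_n)^{1-\beta}.
\]
As $1-\beta<1/2+\theta$, the right side is unbounded by
\eqref{for:slow}.  This contradiction shows that
$\mu\geq2/(1-\theta)$.
\end{IEEEproof}

\section{One Multiplier Serves Every Channel}\label{sec:mult}

We turn to the main theorem.  From now on, fix an integer $k\geq4$ and
let
\[
  \psi_k(x)\coloneqq\min(x,1-x)^{1/k}.
\]
Let $\ell=2^j$ and $\omega\in\FF_{2^\ell}^\times$.  Take $\ell$
independent copies of a binary channel $B$.  Regard their inputs as one
element $X\in\FF_{2^\ell}$, write $Y$ for all their outputs, and let
$U_1,\dotsc,U_\ell$ be the bits of $\omega X$.  This synthesizes the
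binary channels
\[
  B^{(i)}\coloneqq(U_i\,|\,Y,U_1,\dotsc,U_{i-1}),\qquad1\leq i\leq\ell.
\]

\begin{theorem}[universal multiplier]\label{thm:mult}
There is an absolute constant $C\geq1$ with the following property.  For
each $2\leq j\leq k$ there is $\omega_j\in\FF_{2^\ell}^\times$, where
$\ell=2^j$, such that every binary channel $B$ satisfies
\[
  \frac1\ell\sum_{i=1}^\ell\psi_k\bigl(H(B^{(i)})\bigr)
  \leq Ck\,2^{-j/2}\,\psi_k(H(B)).
\]
\end{theorem}

The proof occupies Appendix~\ref{pf:mult}.  The shape of this inequality
comes from \cite{FHM21,GRY22,WaD21}; the point here is that $\omega_j$
does not depend on $B$.  We avoid a union bound over channels by asking
only that certain codes and their duals have nearly binomial weight
distributions.  Shulman and Feder \cite{ShF99} used such a condition to
bound decoding error, and random field multiplication is the idea behind
Wozencraft's ensemble \cite{Mas63}.

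\begin{corollary}[one large matrix suffices]\label{cor:one}
For $\ell=2^k$ there is a single binary $\ell\times\ell$ kernel whose
scaling exponent is at most $2+O(\log\log\ell/\log\ell)$ on every
binary-input channel, as $\ell\to\infty$.
\end{corollary}

\begin{IEEEproof}
Use multiplication by $\omega_k^{-1}$ as the kernel.  At block length
$2^n$ with $k\mid n$, the mean of $\psi_k$ is at most
$2^{-n/2}(Ck)^{n/k}$.  The proof of Lemma~\ref{lem:gap} applies with
$\alpha=1/k$.
\end{IEEEproof}

We also set $\omega_1\coloneqq1\in\FF_4$.  For this multiplier both
synthesized channels have the same entropy as $B$.

\section{The Path Can Keep Time}\label{sec:clock}

We would like to collect copies of a channel for about $k$ levels and
then multiply by $\omega_k$.  A fixed kernel cannot count levels.  Our
kernel will, however, be able to read a bounded number of recent digits
of the path through the recursion tree.  In this section we build a
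clock from those digits.  It is a variant of Krieger's marker lemma
\cite{Kri82} and of the sliding-minimum rule of \cite{SWA03}.

Let $c_1c_2\dotsm$ be a binary sequence, and let $M\coloneqq k4^k$.  Call
a word of length $2k$ \emph{periodic} if it has a period less than $k$.
Give the other words of length $2k$ distinct ranks in
$\{1,\dotsc,4^k\}$, and give periodic words rank $\infty$.  Let $\rho(t)$
be the rank of $c_{t-2k+1}\dotsm c_t$.  Call time $t$ \emph{periodic} if
$\rho(t)=\infty$.  Put
\[
  \phi(t)\coloneqq\min\{\rho(s):t-M<s\leq t\}.
\]
Say that time $t$ \emph{rings} if at least one of the following holds:
\begin{itemize}
\item $\phi(t)=\infty$;
\item $\phi(t)\neq\phi(t-1)$;
\item $k$ divides $t-s$, where $s\leq t$ is the latest time with
      $\rho(s)=\phi(t)$.
\end{itemize}
A time $t\geq M+3k$ is a \emph{tick} if $t-k$ rings.  A tick $t$ is
\emph{free} if $t-1$ is a tick and $t$ is periodic.  All other ticks are
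\emph{costly}.

\begin{lemma}[clock]\label{lem:clock}
The following hold for every binary sequence and all times from $M+3k$
on.
\begin{enumerate}
\item[(a)] Whether $t$ is a tick is a fixed function of
           $c_{t-M-3k+1}\dotsm c_{t-k}$.
\item[(b)] Any $k$ consecutive times contain a tick.
\item[(c)] There are at most $9n/k+O_k(1)$ costly ticks up to time $n$.
\item[(d)] Given $c_1,\dotsc,c_{t-1}$, at most one value of $c_t$ makes
           $t$ periodic.
\end{enumerate}
\end{lemma}

See Appendix~\ref{pf:clock} for the proof.  On a constant sequence, any
clock satisfying (a) and (b) must tick at every step.  Property (d) says
that such stretches are unlikely, and this will pay for the time they
waste.

\section{Riffling Polarizes Optimally Fast}\label{sec:main}

\subsection{The kernel}

Let $D\coloneqq M+4k$ and $m\coloneqq2^D$.  Index the bits of a symbol by
the \emph{addresses} $a\in\{0,1\}^D$.  Strings of equal length are always
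ordered lexicographically.

Let $w$ be a string of length $t\geq D+1$.  Suppose that $t$ is a tick of
$w$, and let $t-j$ be the previous tick, so that $1\leq j\leq k$.  The
\emph{block} of $w$ consists of the $2^j$ strings of length $t$ that
share its first $t-j$ digits.  By Lemma~\ref{lem:clock}(a), all of them
have the same ticks up to time $t$.  So blocks are disjoint intervals.
The same part of the lemma shows that the last $D+1$ digits of $w$
determine whether $w$ lies in a block, and the size of that block.

We define $K$ by computing $(u,v)=(x_0,x_1)K^{-1}$ in three steps.
\begin{enumerate}
\item \emph{Riffle.}  For $a\in\{0,1\}^D$ and $b\in\{0,1\}$, put the bit
      $x_b(a)$ at address $ab$.
\item \emph{Stir.}  Multiply the bits of each block in $\{0,1\}^{D+1}$ by
      $\omega_j$, where $2^j$ is the size of the block.  Leave all other
      bits unchanged.
\item \emph{Cut.}  Let $u(a)$ be the bit at address $0a$, and $v(a)$ the
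      bit at address $1a$.
\end{enumerate}
Each step is invertible and $\FF_2$-linear, so $K$ is a $2\times2$ kernel.

\subsection{The synthetic channels}

Write $0$ for minus and $1$ for plus.  After $n$ levels the recursion
has turned $2^n$ input symbols into symbols $U_c$, $c\in\{0,1\}^n$.  The
descendant $W^c$ is $U_c$ given all channel outputs and all earlier
symbols.  Let $Z(ca)$ be the bit of $U_c$ at address $a$.  These bits
form the \emph{array of depth} $n+D$.

The array of depth $t+1$ arises from two independent copies $Z_0,Z_1$ of
the array of depth $t$: one puts $Z_b(w)$ at address $wb$ and then stirs
every block.  Let $B_w$ be the binary channel $Z(w)$ given all channel
outputs and all earlier bits of the same array.  By the chain rule,
\begin{equation}
  H(W^c)=2^{-D}\sum_{a\in\{0,1\}^D}H(B_{ca}).\label{for:symbol}
\end{equation}

\begin{lemma}[from tick to tick]\label{lem:tick}
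Let $w$ have length $s\geq D$, and suppose that $s$ is a tick of $w$.
\begin{enumerate}
\item[(a)] For every $i\geq0$, the average of $H(B_{wb})$ over
           $b\in\{0,1\}^i$ is $H(B_w)$.
\item[(b)] The next tick $s+j$ is determined by $w$.  The channels
           $B_{wb}$, $b\in\{0,1\}^j$, are equivalent to the $2^j$
           channels synthesized from $B_w$ by $\omega_j$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Divide the addresses of length $s+i$ into three intervals: the
extensions of $w$, the addresses before them, and the addresses after
them.  For $i\geq1$, a block containing an extension of $w$ has its
previous tick at time $s$ or later, so it contains only extensions of
$w$.  Hence no block meets two of the intervals.

The array of depth $s+i$ is built from $2^i$ independent copies of the
array of depth $s$.  By induction on $i$, the bits before the extensions
of $w$ are a bijective function of the bits before $w$ in those copies.
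Likewise, the bits at the extensions of $w$ are a bijective function of
the $2^i$ copies of $Z(w)$.  The chain rule gives (a).

By Lemma~\ref{lem:clock}(a) and (b), $w$ determines the next tick
$s+j$.  No extension of $w$ is stirred before that time.  At that time
the extensions form exactly one block, which is multiplied by
$\omega_j$.  This gives (b).
\end{IEEEproof}

\subsection{The scaling exponent}

The next statement implies Theorem~\ref{thm:main} on taking $k$ large.

\begin{theorem}[main theorem, quantitative form]\label{thm:quant}
For the kernel $K$ above and every channel $W$ with input alphabet
$\FF_2^m$,
\[
  \EE\,\psi_k(H_n)\leq O_k(1)\cdot2^{-n/2}(Ck)^{9n/k}.
\]
Consequently, $K$ has scaling exponent at most $2+O(\log k/k)$ as
$k\to\infty$.
\end{theorem}

\begin{IEEEproof}
Let $c_1,c_2,\dotsc$ be independent uniform bits, and take
$W_n=W^{c_1\dotsm c_n}$.  Let $s_0<s_1<\dotsb$ be the ticks from time $D$
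on.  Let $J_i$ count the costly ticks among $s_1,\dotsc,s_i$.  Define
\[
  A_i\coloneqq\psi_k\bigl(H(B_{c_1\dotsm c_{s_i}})\bigr),\qquad
  G_i\coloneqq A_i\,2^{s_i/2}(Ck)^{-J_i}.
\]
We claim that $G_i$ is a supermartingale.  Condition on
$c_1\dotsm c_{s_i}$.  This fixes $j=s_{i+1}-s_i$, and the next $j$ digits
are uniform.

If $j\geq2$, the next tick is costly.  Lemma~\ref{lem:tick}(b) and
Theorem~\ref{thm:mult} bound the conditional mean of $A_{i+1}$ by
$Ck\,2^{-j/2}A_i$, as required.

If $j=1$, then $A_{i+1}=A_i$ because $\omega_1=1$.  By
Lemma~\ref{lem:clock}(d), the next tick is costly with probability at
least $1/2$.  Since $Ck\geq4$, the conditional mean of $G_{i+1}$ is at
most $\sqrt2\,(1/2+1/8)\,G_i\leq G_i$.  This proves the claim.

Let $n\geq D+k$, and let $I$ be the last index with $s_I\leq n$.  Since
$s_{i+1}$ is known at step $i$, the index $I$ is a bounded stopping
time.  So $\EE\,G_I\leq\EE\,G_0=O_k(1)$.  By Lemma~\ref{lem:clock}, we
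have $s_I>n-k$ and $J_I\leq9n/k+O_k(1)$.  Therefore
\[
  \EE\,A_I\leq O_k(1)\cdot2^{-n/2}(Ck)^{9n/k}.
\]

It remains to pass from bits to symbols.  Let $w=c_1\dotsm c_{s_I}$.  The
addresses in \eqref{for:symbol} for $c=c_1\dotsm c_n$ make up at least a
$2^{-k}$ fraction of the extensions of $w$ of length $n+D$.
Lemma~\ref{lem:tick}(a) then gives
\[
  H_n\leq2^kH(B_w),\qquad1-H_n\leq2^k(1-H(B_w)).
\]
So $\psi_k(H_n)\leq2A_I$, which proves the stated bound.  Finally, apply
Lemma~\ref{lem:gap} with $\alpha=1/k$ and $\beta=1/2-9\log_2(Ck)/k$.
\end{IEEEproof}

\section{Conclusions}

On the BEC, the infimum of the scaling exponents of $2\times2$ kernels
over finite alphabets is $2$.  For each target above $2$, one kernel
serves all channels.  With random scalars at the channel input, the
Mori--Tanaka matrix gets below $3.25$ over $\FF_8$ but stays bounded away
from $2$ over all fields $\FF_{2^m}$.

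Three matters remain open.  Theorems~\ref{thm:eight}
and~\ref{thm:barrier} concern the balanced bundle, and we have not proved
them without the scalars.  The constant $c$ comes from a compactness
argument, so the best exponent available from fields is undetermined.
Finally, our near-optimal kernel has $2^{k4^k+4k}$ bits per symbol, and
we do not know how small an alphabet can give exponent $2+\varepsilon$.

\appendices

\section{Proofs for Eight Symbols}

In this appendix $h$ stands for $h(x)\in[0,1/4]$.  We write
$\Theta(x)=hQ$ with $Q\coloneqq2.1-0.6h$, and note that
\begin{equation}
  Q^2\leq4.41-2.43h,\qquad\Theta(x)\leq0.4875.\label{for:Q}
\end{equation}
The cases $x=0$ and $x=1$ are trivial, so assume $0<x<1$.

\subsection{Trapping region (Proposition~\ref{pro:trap})}\label{pf:trap}

By duality it is enough to treat $W^+$, whose entropy is $x^2-g$.

\begin{IEEEproof}
The function $\Theta$ is concave, so
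$\Theta(x^2-g)\leq\Theta(x^2)-sg$, where
\[
  s\coloneqq\Theta'(x^2)=(1-2x^2)\bigl(2.1-1.2h(x^2)\bigr)\in[-2.1,2.1].
\]
We claim that
\begin{equation}
  \frac{11q^2+24qr+7r^2}{21}-sg\leq(0.535-0.068s)e^2.\label{for:form}
\end{equation}
The right side minus the left side, multiplied by $63$, is
\[
  (0.705-0.284s)q^2+(1.432s-4.59)qr+(12.705-0.284s)r^2.
\]
This form is positive definite at $s=\pm2.1$ and affine in $s$, which
proves the claim.

The second factor of $s$ lies in $[1.8,2.1]$.  Hence $0.535-0.068s$ is at
most
\[
  \kappa\coloneqq\begin{cases}
    0.4126+0.2448x^2&\text{if }x^2\leq1/2,\\
    0.3922+0.2856x^2&\text{if }x^2>1/2.
  \end{cases}
\]
By \eqref{for:E} and \eqref{for:form}, it suffices to show that
$F(e)\coloneqq2xe-\kappa e^2-\Theta(x^2)$ is nonnegative for
$\Theta(x)\leq e\leq\min(3x,1)$.  At the left end, expansion and
\eqref{for:Q} give
\begin{align*}
  F(\Theta(x))/h^2&=2.1-1.2x+0.6x^2(1+x)^2-\kappa Q^2\\
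  &\geq2.1-1.2x+0.6x^2(1+x)^2-\kappa(4.41-2.43h)\eqqcolon P(x).
\end{align*}

Suppose $x^2\leq1/2$.  Rounding the coefficients of $P$ down, we find
\begin{align*}
  P(x)&\geq0.28-0.2x-1.49x^2+1.79x^3\\
  &=(x-0.6)^2(1.79x+0.658)+(0.04312-0.0548x)>0.
\end{align*}
Also $\Theta(x^2)\leq2.1x^2(1-x^2)$, so
$F(3x)\geq x^2(0.1866-0.1032x^2)>0$.  Since $F$ is concave, it is
nonnegative between $\Theta(x)$ and $3x$.

Suppose $x^2>1/2$.  Using $x^4\leq x^3$ and rounding down, we find
\begin{align*}
  P(x)&\geq0.37-0.25x-1.62x^2+1.8x^3\\
  &=(x-0.7)^2(1.8x+0.9)+(0.128x-0.071)>0.
\end{align*}
Here $\kappa<0.68<x$, so $F$ is increasing on $[0,1]$.
\end{IEEEproof}

\subsection{Two-variable eigenfunction (Lemma~\ref{lem:eigen})}
\label{pf:eigen}

We first eliminate $e$ and $g$, then remove the fractional powers, and
finally check one polynomial.  Write $\Theta$ for $\Theta(x)$.

\begin{IEEEproof}
\emph{Step 1.}  Let $\bar\psi(d)\coloneqq(\psi(x-d)+\psi(x+d))/2$.  The
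function $h(1-h)$ is concave in $x$.  With the AM--GM inequality, this
gives
\[
  -\psi''(y)\geq\frac29\cdot\frac{1+2h(y)}{h(y)^{4/3}}
  \geq\frac{4^{1/3}}{3h(y)}.
\]
So for $h\leq d\leq h+g$,
\[
  -\bar\psi'(d)\geq\frac{4^{1/3}}6\int_{x-h}^{x+h}\frac{dy}{h(y)}
  =\frac{4^{1/3}}6\ln\frac{2+h}h\geq\frac{4^{1/3}\ln9}6>\frac{26}{45}.
\]
Put $g_0\coloneqq4\Theta^2/63$, so that $g\geq g_0\geq h^2(0.28-0.16h)$.
Put also
\[
  \delta\coloneqq1+0.56h-0.27h^2,\qquad d_0\coloneqq h\sqrt\delta.
\]
Since $1\leq\delta\leq(1+0.28h-0.16h^2)^2$, we have
$h\leq d_0\leq h+g_0$.  Hence
$\bar\psi(h+g)\leq\bar\psi(d_0)-\frac{26}{45}(g-g_0)$.

Combine this with \eqref{for:H} and \eqref{for:meanE}, using
$\frac79-\frac{26}{45}=\frac15$ and $g\leq e^2/14$.  We obtain
\[
  \frac{\Psi(W^-)+\Psi(W^+)}2-\lambda\Psi(W)
  \leq\bar\psi(d_0)-\lambda\psi(x)+\frac{26}{45}g_0
      +\frac{e^2}{70}-\frac{1-\lambda}9e.
\]
On $\Theta\leq e\leq1$ the right side is largest at $e=\Theta$, because
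$(e+\Theta)/70\leq1.4875/70<(1-\lambda)/9$.  By \eqref{for:Q}, it is now
enough to prove
\begin{equation}
  \bar\psi(d_0)-\lambda\psi(x)+h^2(0.2248-0.1238h)
  -\frac{1-\lambda}9\,hQ\leq0.\label{for:one}
\end{equation}

\emph{Step 2.}  Define $a,b\geq0$ by $a^3=h(x-d_0)/h$ and
$b^3=h(x+d_0)/h$.  These two numbers are
$1-\delta h\mp\sqrt\delta\,(1-2x)$.  Let $T\coloneqq(a^2+b^2)/2$ and
$T'\coloneqq(a^6+b^6)/2$.  Then
\[
  \bar\psi(d_0)=h^{2/3}T+0.07\bigl(h-(\delta+T')h^2\bigr),
\]
and
\[
  T'=1+\delta(1-6h)+\delta^2h^2,\qquad(ab)^3=(1+\delta h)^2-\delta.
\]
From $1+h\leq\delta^2\leq1+1.12h$ we get
\begin{gather*}
  T'\leq2-5.44h-2.63h^2+2.74h^3,\\
  \delta+T'\geq3-4.88h-2.9h^2+2.62h^3\geq3-5.45h,\\
  (ab)^3\leq h(1.44+2.39h+0.58h^2).
\end{gather*}
Let $\eta\coloneqq h^{1/3}\in(0,0.63]$.  By the bound on $\delta+T'$,
inequality \eqref{for:one} follows from
\begin{equation}
  T\leq T_0\coloneqq0.8079+0.0313\eta-0.0842\eta^4-0.258\eta^7.
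  \label{for:T}
\end{equation}
Expanding shows $(1.44+2.39h+0.58h^2)^2\leq(1.276+1.41h)^3$ for
$h\leq1/4$.  So $(ab)^2\leq\eta^2(1.276+1.41h)$.  Now use the identity
$4T^3-3(ab)^2T=T'$ and the tangent bound
$4T^3\geq7.8732\,T-4.251528$, taken at $T=0.81$.  They give
\[
  T\,(7.8732-3.828\eta^2-4.23\eta^5)
  \leq6.251528-5.44\eta^3-2.63\eta^6+2.74\eta^9.
\]
The factor multiplying $T$ is positive.  So \eqref{for:T} holds provided
that the left side, with $T_0$ in place of $T$, is at least the right
side.

\emph{Step 3.}  That difference, with its coefficients rounded down, is
\begin{align*}
  G(\eta)={}&0.1092+0.246\eta-3.093\eta^2+5.32\eta^3-0.663\eta^4\\
  &-3.418\eta^5+2.819\eta^6-2.032\eta^7-1.397\eta^9+1.09\eta^{12}.
\end{align*}
Let $u\coloneqq\eta-1/2\leq0.13$.  Dividing $G$ by $u^2$ with remainder
and rounding again gives
\[
  G(\eta)\geq0.0014+0.007u+u^2G_1(\eta),
\]
where
\[
  G_1(\eta)\coloneqq0.44+2.73\eta-3.21\eta^2-2.5\eta^3
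  -2.88\eta^5-1.06\eta^6-0.86\eta^7.
\]
The polynomial $G_1$ is concave for $\eta\geq0$, with $G_1(0)=0.44$,
$G_1(0.5)>0.57$, and $G_1(0.63)>-0.13$.

For $u\leq0$ we thus have $G\geq0.0014+0.007u+0.44u^2>0$.  For
$0\leq u\leq0.13$ we have $G\geq0.0014+0.007u-0.13u^2$, which is concave
and positive at both ends.  So $G>0$ throughout.
\end{IEEEproof}

\section{Proofs for Larger Fields}\label{app:barrier}

\subsection{General position (Lemma~\ref{lem:generic})}

\begin{IEEEproof}
Condition on $d_1=\dim L_1$ and $d_2=\dim L_2$.  We prove the bound on
$\xi$ together with $\EE R^+\leq R_1R_2$.  The latter is equivalent to
$\EE(1-R^-)\leq(1-R_1)(1-R_2)$, and averaging it gives both entropy
bounds.  By duality we may assume $d_1+d_2\leq m$, so that
$m\xi=\dim L^+$.  We may also assume $d_1,d_2\geq1$.

By balance, each nonzero vector lies in $L_i$ with probability
$(2^{d_i}-1)/(2^m-1)$.  Hence
\[
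  \EE\dim L^+\leq\EE\bigl(|L^+|-1\bigr)
  =\frac{(2^{d_1}-1)(2^{d_2}-1)}{2^m-1}\leq1-2^{-m}.
\]
Let $f(d)\coloneqq(2^d-1)/d=\ln2\int_0^12^{dy}\,dy$.  Chebyshev's integral
inequality gives $f(d_1)f(d_2)\leq f(d_1+d_2)\leq f(m)$.  So the
displayed fraction is also at most $d_1d_2/m$.
\end{IEEEproof}

\subsection{Even splits are lossy (Lemma~\ref{lem:lossy})}

\begin{IEEEproof}
Suppose that a sequence of channels satisfies the hypothesis and has
$\Gamma\to1$.  Write $x=H(W)$.  Lemma~\ref{lem:generic} gives
\[
  x^2\geq H(W^+)\geq2\kappa h(x),\qquad
  (1-x)^2\geq1-H(W^-)\geq2\kappa h(x).
\]
So $x$ stays away from $0$ and $1$, and both $\EE R^+$ and $\EE(1-R^-)$
stay away from $0$.

Pass to a subsequence along which $\pi_+$ tends to some $\pi\in(0,1)$,
the law of $(R_1,R_2,R^-,R^+)$ converges, and $m$ is either constant or
tends to infinity.  Expanding the variance shows that
\[
  \Var(R^+-\pi_+S)=\Var(\pi_-R^+-\pi_+R^-)
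  =2\pi_-\pi_+\sigma^2(\Gamma^2-1)\to0.
\]
So under the limit law $R^+=\pi S+\text{const}$, and $\xi$ is a function
of $S$.

We claim that $\xi=0$ under the limit law.  If $m\to\infty$, this follows
from $\EE\xi\leq1/m$.  If $m$ is constant, the bound
$\EE[m\xi\mid S]\leq1-2^{-m}$ passes to the limit, and $m\xi$ is a
nonnegative integer determined by $S$.  So again $\xi=0$.

Thus $R^+=\max(S-1,0)$ and $1-R^-=\max(1-S,0)$.  Both have positive mean,
so $S$ takes at least two values.  The equation
$\max(S-1,0)=\pi S+\text{const}$ has at most two solutions, so $S$ takes
exactly two values.  But a sum of two independent, identically
distributed real variables takes either one value or at least three.
This is a contradiction.
\end{IEEEproof}

\section{Proofs for the Riffle Kernel}

\subsection{Universal multiplier (Theorem~\ref{thm:mult})}\label{pf:mult}

All implied constants in this proof are absolute.  We write $|v|$ for
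Hamming weight and $U_{\leq i}$ for $(U_1,\dotsc,U_i)$.

\begin{IEEEproof}
\emph{Choice of the multiplier.}  For $0\leq i\leq\ell$, let
$\mathcal C_i$ be the set of $v\in\FF_2^\ell$ such that the first $i$
bits of $\omega v$ vanish.  Then $|\mathcal C_i|=2^{\ell-i}$ and
$|\mathcal C_i^\perp|=2^i$.

Let $\omega$ be uniform on $\FF_{2^\ell}^\times$, and fix $v\neq0$.  Then
$\omega v$ is a uniform nonzero vector, and
$u\mapsto v\cdot(\omega^{-1}u)$ is a uniform nonzero linear functional.
So if $\mathcal C$ is one of the codes $\mathcal C_i$ or
$\mathcal C_i^\perp$, it contains $v$ with probability at most
$|\mathcal C|2^{-\ell}$.  There are at most $4\ell^2$ pairs consisting of
such a code and a weight $w\geq1$.  By Markov's inequality, some $\omega$
satisfies
\begin{equation}
  \#\{v\in\mathcal C:|v|=w\}
  \leq8\ell^2\,|\mathcal C|\,2^{-\ell}\binom\ell w\label{for:flat}
\end{equation}
for all these pairs.  Let $\omega_j$ be such an element.

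\emph{Reduction.}  Now let $B$ be any binary channel.  Put $x=H(B)$,
$x_i=H(B^{(i)})$, and $\nu=\min(x,1-x)$.  The $x_i$ sum to $\ell x$, so
$\min(x_i,1-x_i)\leq\ell\nu$ and $\psi_k(x_i)\leq2\psi_k(x)$ for every
$i$.  It therefore suffices to show that all but $O(k\sqrt\ell)$ indices
satisfy
\begin{equation}
  \min(x_i,1-x_i)\leq2^{-k^2}\nu,\label{for:most}
\end{equation}
since these indices have $\psi_k(x_i)\leq2^{-k}\psi_k(x)$.  We may assume
$\sqrt\ell\geq2k$ and $\nu>0$, as otherwise there is nothing to prove.

Write $P(\cdot|Y)$ for posterior probabilities.  For a real function $f$
on $\FF_2^\ell$, let $\hat f(v)\coloneqq\sum_uf(u)(-1)^{u\cdot v}$.
Knowing $U_{\leq i}$ amounts to knowing the coset $X+\mathcal C_i$, so
\begin{equation}
  \sum_{i'>i}x_{i'}=H(X|Y,U_{\leq i})
  =\EE\log_2\sum_{v\in\mathcal C_i}\frac{P(X+v|Y)}{P(X|Y)}.
  \label{for:tail}
\end{equation}

\emph{Case 1: $\nu\leq2^{-k^2}$.}  By \eqref{for:flat}, the codes
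$\mathcal C_{12k}$ and $\mathcal C_{\ell-12k}^\perp$ have no nonzero word
of weight below $8$.  Also $\ell\leq\nu^{-1/4}$.  So for either code and
any $0\leq z\leq\sqrt\nu$,
\begin{equation}
  \sum_{v\in\mathcal C}z^{|v|}\leq1+\sum_{w\geq8}\frac{\nu^{w/4}}{w!}
  \leq1+\frac{\nu^2}3.\label{for:enum}
\end{equation}
Let $p$ be the posterior probability of input $1$ in one copy of $B$.

If $x=\nu$, take $z=\EE\,2\sqrt{p(1-p)}$.  Since $4p(1-p)\leq h_2(p)$, we
have $z\leq\sqrt\nu$.  Bound the inner sum in \eqref{for:tail} by the
square of the sum of the square roots of its terms.  Jensen's inequality
and \eqref{for:enum} then give
\[
  \sum_{i>12k}x_i\leq2\log_2\sum_{v\in\mathcal C_{12k}}z^{|v|}\leq\nu^2.
\]

If $1-x=\nu$, take $z=\EE(1-2p)^2$.  Pinsker's inequality gives
$z\leq2\nu\ln2\leq\sqrt\nu$.  For $i=\ell-12k$, Jensen's inequality and
Parseval's identity give
\[
  \sum_{i'\leq i}(1-x_{i'})=\EE\log_2\bigl(2^iP(U_{\leq i}|Y)\bigr)
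  \leq\log_2\sum_{v\in\mathcal C_i^\perp}z^{|v|}\leq\nu^2.
\]
In both situations \eqref{for:most} fails for at most $12k$ indices.

\emph{Case 2: $\nu>2^{-k^2}$.}  Here it is enough to show
$\min(x_i,1-x_i)\leq2^{-2k^2}$ for all but $O(k\sqrt\ell)$ indices.

The variable $\iota\coloneqq-\log_2P(X|Y)$ is a sum of $\ell$ independent
copies of a variable $\iota_1\geq0$ with mean $x$ and
$\EE\,2^{\iota_1}\leq2$.  Hence the second derivative of
$\theta\mapsto\EE\,2^{\theta(\iota_1-x)}$ is $O(1)$ on $|\theta|\leq1/2$.
Taking $\theta\coloneqq k/\sqrt\ell$, we get
\begin{equation}
  \EE\,2^{\pm\theta(\iota-\ell x)}\leq2^{O(k^2)}.\label{for:mgf}
\end{equation}
Let $A$ be a large absolute constant.

Suppose $i\geq\ell x+Ak\sqrt\ell$.  The right side of \eqref{for:tail}
does not change if the coordinates of $\mathcal C_i$ are permuted.  By
\eqref{for:flat}, a randomly permuted $\mathcal C_i$ contains any given
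nonzero word with probability at most $8\ell^22^{-i}$.  Move the average
over permutations inside the logarithm, and use
$\log_2(1+y)\leq2y^\theta/\theta$ and \eqref{for:mgf}.  This yields
\[
  \sum_{i'>i}x_{i'}\leq\EE\log_2\bigl(1+8\ell^22^{\iota-i}\bigr)
  \leq2^{O(k^2)-Ak^2}.
\]

Suppose instead that $i\leq\ell x-2Ak\sqrt\ell$.  Put
$b\coloneqq\ell x-Ak\sqrt\ell$.  Let $f_Y(u)$ equal $P(u|Y)$ when this
value is at most $2^{-b}$, and $0$ otherwise.  The discarded mass has
mean $\PP\{\iota<b\}\leq2^{O(k^2)-Ak^2}$, by \eqref{for:mgf}.  By
symmetry, $\EE\hat f_Y(v)^2$ depends only on $|v|$.  So \eqref{for:flat}
and Parseval's identity give
\[
  \Sigma\coloneqq\sum_{0\neq v\in\mathcal C_i^\perp}\EE\hat f_Y(v)^2
  \leq8\ell^22^i\,\EE\sum_uf_Y(u)^2\leq8\ell^22^{i-b}
  \leq8\ell^22^{-2Ak^2}.
\]
Push $f_Y$ forward along the map $X\mapsto U_{\leq i}$.  By
Cauchy--Schwarz and Parseval, the mean $L^1$ distance between the result
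and its own average value is at most $\sqrt\Sigma$.  Since
$1-h_2(y)\leq|1-2y|$, we conclude that
\begin{align*}
  1-x_i&\leq\EE\sum_{u\in\FF_2^{i-1}}
    \bigl|\PP\{U_{\leq i}=u0\,|\,Y\}-\PP\{U_{\leq i}=u1\,|\,Y\}\bigr|\\
  &\leq\PP\{\iota<b\}+\sqrt\Sigma\leq2^{O(k^2)-Ak^2}.
\end{align*}
For $A$ large enough, both estimates are below $2^{-2k^2}$.  They cover
all but $O(k\sqrt\ell)$ indices.
\end{IEEEproof}

\subsection{Clock (Lemma~\ref{lem:clock})}\label{pf:clock}

\begin{IEEEproof}
(a) Whether $t-k$ rings depends only on $\rho(t-k-M),\dotsc,\rho(t-k)$.

(b) Suppose that none of $k$ consecutive times rings.  Then $\phi$ is
finite and constant on them.  None of them has $\rho(t)=\phi(t)$, since
such a time rings.  So the time $s$ in the third condition is the same
for all of them.  Then $k$ divides one of the differences $t-s$, a
contradiction.

(c) For $t_0\leq t\leq t_0+M$, split the window defining $\phi(t)$ at
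$t_0$.  The minimum over the older part is nondecreasing in $t$, and the
minimum over the newer part is nonincreasing.  Each changes at most
$4^k$ times.  So $\phi$ changes at most $2\cdot4^k=2M/k$ times in $M$
steps.  Hence the times up to $n$ fall into at most $2n/k+O_k(1)$ maximal
runs on which $\phi$ is constant.

Consider a run of length $n'$ on which $\phi$ is finite.  Apart from its
first time, it has two kinds of rings.  Rings with $t=s$ are occurrences
of one nonperiodic word, so they are at least $k$ apart.  Rings with
$t>s$ have $t-s\in\{k,2k,\dotsc\}$, so they too are at least $k$ apart.
The run thus has at most $3+2n'/k$ rings.  All such runs together have at
most $8n/k+O_k(1)$.

Now consider a run $[t_1,t_2]$ on which $\phi=\infty$.  Every time in it
is periodic and rings.  The tick $t+k$ is therefore free whenever
$t_1<t\leq t_2-k$, so the run produces at most $k+1$ costly ticks.  Two
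such runs are separated by at least $M$ times.  Together they produce at
most $(k+1)n/M+O_k(1)\leq n/k+O_k(1)$ costly ticks.

(d) This is a simple case of the Fine--Wilf argument \cite{FiW65}.  Let
$w$ and $w'$ be words of length $2k$ that have periods $p,p'<k$,
respectively, and agree in their first $2k-1$ digits.  Then
\[
  w_{2k}=w_{2k-p}=w'_{2k-p-p'}=w_{2k-p'}=w'_{2k}.
\]
So the two words are equal.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{PPV10}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the
finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, 2010.

\bibitem{Ari09}
E.~Ar\i kan, ``Channel polarization: A method for constructing
capacity-achieving codes for symmetric binary-input memoryless
channels,'' \emph{IEEE Trans. Inf. Theory}, 2009.

\bibitem{HAU14}
S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for
polar codes,'' \emph{IEEE Trans. Inf. Theory}, 2014.

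\bibitem{MHU16}
M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``Unified scaling of polar
codes: Error exponent, scaling exponent, moderate deviations, and error
floors,'' arXiv:1501.02444.

\bibitem{WLV23}
H.-P. Wang, T.-C. Lin, A.~Vardy, and R.~Gabrys, ``Sub-4.7 scaling
exponent of polar codes,'' \emph{IEEE Trans. Inf. Theory}, 2023.

\bibitem{YFV19}
H.~Yao, A.~Fazeli, and A.~Vardy, ``Explicit polar codes with small
scaling exponent,'' arXiv:1901.08186.

\bibitem{PfU19}
H.~D. Pfister and R.~Urbanke, ``Near-optimal finite-length scaling for
polar codes over large alphabets,'' arXiv:1605.01997.

\bibitem{FHM21}
A.~Fazeli, S.~H. Hassani, M.~Mondelli, and A.~Vardy, ``Binary linear
codes with optimal scaling: Polar codes with large kernels,''
arXiv:1711.01339.

\bibitem{GRY22}
V.~Guruswami, A.~Riazanov, and M.~Ye, ``Ar\i kan meets Shannon: Polar
codes with near-optimal convergence to channel capacity,''
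arXiv:1911.03858.

\bibitem{WaD21}
H.-P. Wang and I.~Duursma, ``Polar codes' simplicity, random codes'
durability,'' \emph{IEEE Trans. Inf. Theory}, 2021.

\bibitem{WaG24}
H.-P. Wang and V.~Guruswami, ``How many matrices should I prepare to
polarize channels optimally fast?'' arXiv:2405.16360.

\bibitem{MoT14}
R.~Mori and T.~Tanaka, ``Source and channel polarization over finite
fields and Reed--Solomon matrices,'' arXiv:1211.5264.

\bibitem{DGG22}
I.~Duursma, R.~Gabrys, V.~Guruswami, T.-C. Lin, and H.-P. Wang,
``Accelerating polarization via alphabet extension,'' in
\emph{APPROX/RANDOM}, 2022; arXiv:2207.04522.

\bibitem{LYH22}
G.~Li, M.~Ye, and S.~Hu, ``Adjacent-bits-swapped polar codes: A new code
construction to speed up polarization,'' arXiv:2202.04454.

\bibitem{RaU05}
V.~Rathi and R.~Urbanke, ``Density evolution, thresholds and the
stability condition for non-binary LDPC codes,'' \emph{IEE Proc.
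Commun.}, 2005.

\bibitem{ShF99}
N.~Shulman and M.~Feder, ``Random coding techniques for nonrandom
codes,'' \emph{IEEE Trans. Inf. Theory}, 1999.

\bibitem{Mas63}
J.~L. Massey, \emph{Threshold Decoding}. MIT Press, 1963.

\bibitem{Kri82}
W.~Krieger, ``On the subsystems of topological Markov chains,''
\emph{Ergodic Theory Dynam. Systems}, 1982.

\bibitem{SWA03}
S.~Schleimer, D.~S. Wilkerson, and A.~Aiken, ``Winnowing: Local
algorithms for document fingerprinting,'' in \emph{ACM SIGMOD}, 2003.

\bibitem{FiW65}
N.~J. Fine and H.~S. Wilf, ``Uniqueness theorems for periodic
functions,'' \emph{Proc. Amer. Math. Soc.}, 1965.

\end{thebibliography}

\end{document}
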